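\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\rr}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathscr C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[Rectifiable pointwise doubling measures]{A short proof of the characterization of rectifiable pointwise doubling measures in Hilbert space}
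\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75}
\keywords{Rectifiable measures, doubling measures, beta numbers, Crofton formula, inclusion--exclusion}

\begin{document}

\begin{abstract}
Badger and Schul identified the rectifiable part of a pointwise doubling measure on $\rr^n$ by means of a density adapted Jones function, and Naples carried their theorem to Hilbert space. We give a short proof in Hilbert space that quotes no traveling salesman theorem. For the necessary condition, we count the intersections of a curve with a Gaussian hyperplane. For the sufficient condition, an inclusion--exclusion formula replaces the traveling salesman algorithm. We also show by example that the necessary condition, as originally stated, fails when the windows have infinite overlap. It holds when they have finite overlap, and it holds for every pointwise doubling measure when one window is counted at each scale.
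\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A recurring question in geometric measure theory is whether the behavior of a measure in small balls reveals how much of its mass lies on curves. Throughout, $H$ is a separable real Hilbert space of finite or infinite dimension, balls are closed, and $\mu$ is a Borel measure on $H$ that is finite on bounded sets.

\begin{definition}
A \emph{rectifiable curve} is a nonempty compact connected set $\Gamma\subset H$ with $\calH^1(\Gamma)<\infty$. We call $\mu$ \emph{rectifiable} if it vanishes outside a countable union of rectifiable curves, and \emph{purely unrectifiable} if it vanishes on each rectifiable curve.
\end{definition}

By Wa\.zewski's theorem, the rectifiable curves are exactly the Lipschitz images of $[0,1]$; see \cite{AO17}. Every $\mu$ splits uniquely as $\mu_{\mathrm{rect}}+\mu_{\mathrm{pu}}$, with the first part rectifiable and the second purely unrectifiable. We seek a pointwise test that separates the two parts. Absolute continuity with respect to $\calH^1$ is not assumed, and even a doubling measure supported on the whole plane can be rectifiable \cite{GKS10}.

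The model for such a test is the Analyst's Traveling Salesman Theorem, which describes the subsets of rectifiable curves by their deviation from lines. It is due to Jones \cite{J90} in $\rr^2$, Okikiolu \cite{O92} in $\rr^n$, and Schul \cite{S07} in Hilbert space. Gaps in the last proof were filled by Badger and McCurdy \cite{BM} and by Krandel \cite{K21}. For measures, the deviation is averaged.

\begin{definition}[$L^2$ beta number]
For a ball $B$, put
\[\beta_2(\mu,B)^2=\inf_{\ell}\int_B\left(\frac{\dist(y,\ell)}{\diam B}\right)^2\frac{d\mu(y)}{\mu(B)},\]
where $\ell$ runs over the lines in $H$. We abbreviate $\beta(x,r)=\beta_2(\mu,B(x,r))$. Here and below, terms with $\mu(B)=0$ are read as $0$.
\end{definition}

\begin{definition}[Pointwise doubling measure]
We call $\mu$ \emph{pointwise doubling} if $\limsup_{r\downarrow0}\mu(B(x,2r))/\mu(B(x,r))<\infty$ for $\mu$-a.e.\ $x$.
\end{definition}

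Badger and Schul \cite{BS15}, \cite{BS17} showed that the rectifiable part of a pointwise doubling measure on $\rr^n$ lives where a weighted sum of squared beta numbers over dyadic cubes is finite. Martikainen and Orponen \cite{MO18} showed that this test fails without doubling. The extension to Hilbert space is the main theorem of Naples \cite{N20}. Her necessary condition rests on Schul's theorem. Her sufficient condition uses Schul's cores, a localization lemma on trees, and a version of the curve construction of \cite{BS17}, with its case analysis and phantom length. Related constructions appear in \cite{BNV19} and, for Carnot groups, in \cite{BLZ23}. The proof below needs none of these tools.

\subsection{Preliminaries}
Write $r_k=2^{-k}$. The simplest density adapted Jones function is
\[J_2(\mu,x)=\sum_{k=0}^\infty\beta(x,r_k)^2\frac{r_k}{\mu(B(x,r_k))}.\]

\begin{mainthm}[Characterization and decomposition]\label{thm:A}
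If $\mu$ is pointwise doubling, then
\[\mu_{\mathrm{rect}}=\mu\mres\{x:J_2(\mu,x)<\infty\},\qquad \mu_{\mathrm{pu}}=\mu\mres\{x:J_2(\mu,x)=\infty\}.\]
In particular, $\mu$ is rectifiable if and only if $J_2(\mu,x)<\infty$ for $\mu$-a.e.\ $x$.
\end{mainthm}

Naples works with a fixed family of windows. Choose $\lambda>1$, an integer $k_0$, a set $X$ with $\mu(H\setminus X)=0$, and nested maximal $r_k$-separated sets $X_k\subset X$ for $k\ge k_0$. The generations $\calC_k=\{B(y,\lambda r_k):y\in X_k\}$ form a \emph{multiresolution family} $\calC$. For $x\in X$, let $B_k(x)$ be any ball of $\calC_k$ whose center is within $r_k$ of $x$. Summing over the $k\ge k_0$ with $\lambda r_k\le1$, set
\begin{align*}
\hat J_2(\mu,x)&=\sum_k\sum_{B\in\calC_k}\beta_2(\mu,2B)^2\,\frac{\diam B}{\mu(B)}\,\chi_B(x),\\
J^\flat_2(\mu,x)&=\sum_k\beta_2(\mu,2B_k(x))^2\,\frac{\diam B_k(x)}{\mu(B_k(x))}.
\end{align*}
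The first function is the one in \cite{N20}. The second keeps one of its terms from each generation, as happens automatically with dyadic cubes.

\begin{definition}[Finite overlap]\label{def:overlap}
We say that $\calC$ has \emph{finite overlap} if $\mu$-almost all of $H$ is covered by countably many Borel sets $F$ with the following property. There is $P_F<\infty$ such that, for every $k$, each ball of $\{B\in\calC_k:\mu(B\cap F)>0\}$ meets at most $P_F$ balls of this collection in positive measure.
\end{definition}

This is the same-generation case of the overlap condition used in \cite[Section 2]{N20}. By comparison of volumes, it holds with $F=H$ if $\dim H<\infty$, or if $\mu$ is doubling and $X\subset\spt\mu$.

\begin{mainthm}[Multiresolution families]\label{thm:B}
Let $\mu$ be pointwise doubling and let $\calC$ be any multiresolution family for $\mu$.
\begin{enumerate}
\item Theorem \ref{thm:A} holds with $J_2^\flat$ in place of $J_2$.
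\item The measure $\mu\mres\{x:\hat J_2(\mu,x)<\infty\}$ is rectifiable.
\item If $\calC$ has finite overlap, then Theorem \ref{thm:A} holds with $\hat J_2$ in place of $J_2$.
\end{enumerate}
\end{mainthm}

In \cite[Theorems A and B]{N20}, part (3) is asserted without the overlap hypothesis. \emph{In that generality the necessary condition is false}, as we show in Section \ref{sec:example}. The proof of \cite[Theorem 2.3]{N20} deduces finite overlap from pointwise doubling by adding the measures of balls that need not be disjoint. Thus we prove the sufficient condition exactly as stated there, and the necessary condition under the property on which its proof relies. Theorem \ref{thm:A} and part (1) give the full characterization with no added hypothesis.

The curves in the sufficient condition come from the following result.

\begin{mainthm}[Curves through nets]\label{thm:C}
Let $E\subset H$ be a nonempty compact set with $\diam E\le1$, and let $P<\infty$. Suppose that $Z_0,Z_1,\ldots\subset H$ are finite sets such that
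\begin{enumerate}
\item[(Z1)] distinct points of $Z_k$ are at least $r_k/2$ apart;
\item[(Z2)] the Hausdorff distance between $Z_k$ and $E$ is at most $2r_k$;
\item[(Z3)] for $z\in Z_k$, the set $(Z_k\cup Z_{k+1})\cap B(z,100r_k)$ has at most $P$ points, all within distance $h_{k,z}$ of a line $\ell_{k,z}$.
\end{enumerate}
If $\sum_k\sum_{z\in Z_k}h_{k,z}^2/r_k<\infty$, then $E$ lies in a rectifiable curve.
\end{mainthm}

To prove it, we express the length of a union of intervals by inclusion--exclusion, in terms of radii and distances between centers, and apply the same formula to balls in $H$. Up to summable errors, the resulting quantity decreases from one scale to the next, and the decrease pays for the gaps in $E$. No approximating curves are built. We have not seen this device used for the traveling salesman problem.

For the necessary condition we use Crofton's formula. The idea of bounding beta numbers by the measure of the hyperplanes that meet a curve twice is taken from Bishop and Peres \cite[Chapter 10]{BP17} and Bishop \cite{Bi22}, whose estimates depend on the dimension. We remove that dependence by a Gaussian estimate for two segments. Gaussian averages of projections are a classical tool in Hilbert space; see Wang and Zhao \cite{WZ} for a recent application to rectifiability. The treatment of mass off the curve follows \cite{BS15} and \cite{N20}. The use of centers of mass is due to Lerman \cite{L03} and Badger and Schul \cite{BS17}.

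Our two traveling salesman statements, Theorems \ref{thm:C} and \ref{thm:tst}, assume a local bound on the number of net points. They therefore do not recover Schul's theorem or \cite[Theorem C]{N20}. Pointwise doubling supplies this bound, as we now explain.

From here on $\mu$ is pointwise doubling. We may also assume that \emph{$\mu$ is finite}. Indeed, restricting $\mu$ to the open ball of radius $n+4$ about $0$ preserves the hypotheses and leaves the three Jones functions unchanged on $B(0,n)$. For $\mu$-a.e.\ $x$ there is then $D<\infty$ such that
\begin{equation}\label{eq:doubling}
0<\mu(B(x,2r))\le D\mu(B(x,r))\quad\text{for all }r>0.
\end{equation}
A \emph{uniform set} is a nonempty compact set $E$ with $\diam E\le1$ on which \eqref{eq:doubling} holds with a single $D$. The functions $\mu(B(\cdot,r))$ and $\beta(\cdot,r)$ are Borel, and conditions such as \eqref{eq:doubling} can be tested on countably many radii. By inner regularity, every Borel set of positive measure contains a uniform set of positive measure.

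Given a uniform set $E$, we fix maximal $r_k$-separated sets $V_k\subset E$ for $k\ge0$, and put
\[S_M(E)=\sum_{k=0}^\infty\sum_{v\in V_k}\beta(v,Mr_k)^2\,r_k\qquad(M\ge1).\]
Constants in $\lesssim$ may depend on fixed parameters such as $D$, $M$, $\lambda$ and $P$, but never on location or scale. The next lemma is standard and is proved in the appendix.

\begin{lemma}\label{lem:basic}
Let $E$ be a uniform set and let $M\ge1$.
\begin{enumerate}
\item[(a)] If $x\in E$ and $B,B'$ are balls with $B(x,r)\subset B\subset B'\subset B(x,Mr)$, then $\mu(B')\lesssim\mu(B)$ and $\beta_2(\mu,B)\lesssim\beta_2(\mu,B')$.
\item[(b)] For all $y\in H$ and $k\ge0$, we have $\#(V_k\cap B(y,Mr_k))\lesssim1$.
\item[(c)] Let $\sigma$ be a finite Borel measure and let $t,\delta>0$. The set of $x\in E$ such that $\sigma(B(x,r))>t\mu(B(x,r))$ for some $r\in(0,\delta]$ has $\mu$-measure at most $D^3t^{-1}\sigma(\{y:\dist(y,E)\le\delta\})$.
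\end{enumerate}
\end{lemma}

\subsection{Outline}
Sections \ref{sec:necessary} and \ref{sec:sufficient} treat the necessary and sufficient conditions, and Section \ref{sec:decomposition} derives Theorems \ref{thm:A} and \ref{thm:B} from them. Section \ref{sec:example} contains the counterexample. Theorem \ref{thm:C} is proved in Section \ref{sec:curves}, which is independent of the others. Beyond basic measure theory, we quote only Wa\.zewski's theorem and the $5r$-covering lemma.

\section{Necessary condition for rectifiability}\label{sec:necessary}

In this section we show that $J_2(\mu,\cdot)$ is finite almost everywhere on each rectifiable curve. The geometric part of the argument is the following estimate.

\begin{theorem}\label{thm:tst}
Let $E$ be a uniform set contained in a rectifiable curve $\Gamma$, and let $M\ge1$. There are lines $\ell_{k,v}$, for $k\ge0$ and $v\in V_k$, such that
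\[\sum_{k=0}^\infty\sum_{v\in V_k}\frac{h_{k,v}^2}{r_k}<\infty,\qquad\text{where }h_{k,v}=\max_{a\in\Gamma\cap B(v,Mr_k)}\dist(a,\ell_{k,v}).\]
\end{theorem}

We need one lemma about random projections. Let $g$ be a standard Gaussian vector in a finite dimensional subspace $W\subset H$, and write $g(x)=\langle g,x\rangle$. For $x\in W$, the variable $g(x)$ is a centered Gaussian with standard deviation $|x|$, and orthogonal vectors give independent variables.

\begin{lemma}[Two segments]\label{lem:segments}
Let $a,b,c,d\in W$ satisfy $|a-b|=|c-d|=R>0$ and $|a-c|\le5R$. If $h$ is the distance from $a$ to the line through $c$ and $d$, then, with an absolute constant,
\[\mathbb E\,\calH^1\big(g([a,b])\cap g([c,d])\big)\gtrsim h^2/R.\]
\end{lemma}

\begin{proof}
We may assume that $R=1$ and $h>0$; note that $h\le5$. Let $y_1,y_2$ trisect $[c,d]$. The triangle $ay_1y_2$ has area $h/6$ and $|a-y_i|\le6$, so the sine of its angle at $a$ is at least $h/108$. The sine of the angle between lines obeys the triangle inequality. Hence, for some $y\in\{y_1,y_2\}$, the line $L=\rr(a-y)$ satisfies
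\[\dist(b-a,L)\ge h/216.\]
We also have $\dist(d-c,L)=h/|a-y|\ge h/6$.

Conditionally on $g(a-y)$, each of $g(b-a)$ and $g(d-c)/3$ is therefore Gaussian with standard deviation at least $h/216$. Put $s=h/1000$. Whatever its mean, such a variable lies in $[-s,s]$ with probability at most $216s/h<1/4$. Thus the event
\[|g(a-y)|\le s/2,\qquad |g(b-a)|>s,\qquad |g(d-c)|>3s\]
has probability at least $\frac12\mathbb P(|g(a-y)|\le s/2)\gtrsim h$. On this event,
\[g([c,d])\supset[g(y)-s,\,g(y)+s]\supset[g(a)-s/2,\,g(a)+s/2],\]
and $g([a,b])$ contains half of the last interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tst}]
Write $\Gamma=f([0,1])$ with $f$ Lipschitz. We may assume that $\Gamma$ is not a point and that $M$ is a power of $2$. Since each $V_k$ is finite, we may ignore the finitely many $k$ with $8Mr_k>\diam\Gamma$.

Fix $k$ and $v\in V_k$, and put $R=Mr_k$. From any $x\in\Gamma$ we can follow $f$, forward or backward, until it first reaches distance $R$ from $x$. We call this an arc from $x$; it stays in $B(x,R)$. By connectedness there is $c\in\Gamma$ with $|c-v|=4R$. Take an arc from $c$, ending at $d$, and let $\ell_{k,v}$ be the line through $c$ and $d$. Then take a point $a$ that attains $h_{k,v}$ and an arc from $a$, ending at $b$. Note that $3R\le|a-c|\le5R$.

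Now fix $n$ and consider only pairs $(k,v)$ with $k\le n$. Let $\Pi$ be the polygon obtained by interpolating $f$ linearly at $0$, $1$ and the end parameters of all their arcs. Its length is at most $\operatorname{Lip}f$, and it spans a finite dimensional space $W$. By convexity of balls, for each pair $\Pi$ contains a path from $a$ to $b$ in $B(a,R)$ and a path from $c$ to $d$ in $B(c,R)$.

For $t\in\rr$, let $T=T(g,t)=\{x\in\Pi:g(x)=t\}$. Summing over the edges $[x,y]$ of $\Pi$ gives the Crofton bound
\begin{equation}\label{eq:crofton}
\mathbb E\int_\rr\#T(g,t)\,dt\le\sum_{[x,y]}\mathbb E|g(x-y)|\le\operatorname{Lip}f.
\end{equation}
Let $N(g,t)$ be the number of pairs $(k,v)$ for which $t\in g([a,b])\cap g([c,d])$. We claim that
\begin{equation}\label{eq:count}
N(g,t)\lesssim\#T(g,t).
\end{equation}
We may suppose that $T$ is finite. Choose maximal $r_j$-separated sets $T_j\subset T$, $j\in\mathbb Z$, with $T_j\subset T_{j+1}$. Consider a pair counted by $N(g,t)$, and write $R=Mr_k=r_i$. By the intermediate value theorem, $T$ meets both $B(a,R)$ and $B(c,R)$. So there are points $p,q\in T_{i+2}$ within $R/4$ of these two balls, respectively. They lie in $B(v,6R)$ and satisfy $0<|p-q|<8R=r_{i-3}$. Hence one of them belongs to $T_{i+2}\setminus T_{i-3}$, and we charge $(k,v)$ to that point. A point of $T$ lies in $T_{i+2}\setminus T_{i-3}$ for at most five values of $i$. For each of them it is charged by boundedly many $v$, by Lemma \ref{lem:basic}(b). This proves \eqref{eq:count}.

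Lemma \ref{lem:segments}, \eqref{eq:count} and \eqref{eq:crofton} now give
\[\sum_{k\le n}\sum_{v\in V_k}\frac{h_{k,v}^2}{r_k}\lesssim\mathbb E\int_\rr N(g,t)\,dt\lesssim\operatorname{Lip}f,\]
with constants independent of $n$.
\end{proof}

\begin{theorem}\label{thm:necessary}
Let $A$ be a Borel subset of a rectifiable curve $\Gamma$ with $\mu(A)>0$. Then $A$ contains a uniform set $E$ of positive measure such that $S_M(E)<\infty$ for all $M\ge1$. Consequently, $J_2(\mu,x)<\infty$ for $\mu$-a.e.\ $x\in\Gamma$.
\end{theorem}

\begin{proof}
Enlarge $\Gamma$ so that $\diam\Gamma\ge2$. By connectedness, $\sigma=\calH^1\mres\Gamma$ satisfies $\sigma(B(x,r))\ge r$ for $x\in\Gamma$ and $r\le1$. Apply Lemma \ref{lem:basic}(c), with $\delta=1$ and $t$ large, to a uniform subset of $A$ of positive measure. We obtain a uniform set $E\subset A$ of positive measure such that
\[r\le t\mu(B(x,r))\quad\text{for }x\in E\text{ and }0<r\le1.\]
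Apply Theorem \ref{thm:tst} with $2M$ in place of $M$. If $y\in B(v,Mr_k)$, then a point of $\Gamma$ nearest to $y$ lies in $B(v,2Mr_k)$, so $\dist(y,\ell_{k,v})\le h_{k,v}+\dist(y,\Gamma)$. Therefore
\[\beta(v,Mr_k)^2r_k\le\frac{h_{k,v}^2}{r_k}+t\int_{B(v,Mr_k)}\left(\frac{\dist(y,\Gamma)}{Mr_k}\right)^2d\mu(y).\]
The first terms on the right have finite sum. A given $y$ lies in boundedly many balls $B(v,Mr_k)$ for each $k$, and in none unless $Mr_k\ge\dist(y,\Gamma)$. Summing a geometric series, we see that the integrals add up to at most a constant times $\mu(H)$. Thus $S_M(E)<\infty$.

For each $k$, the balls $B(v,r_k)$ with $v\in V_k$ cover $E$. For $x\in E\cap B(v,r_k)$, Lemma \ref{lem:basic}(a) gives
\[\frac{\beta(x,r_k)^2}{\mu(B(x,r_k))}\lesssim\frac{\beta(v,2r_k)^2}{\mu(B(v,2r_k))}.\]
Hence $\int_EJ_2(\mu,x)\,d\mu(x)\lesssim S_2(E)<\infty$. If $\{x\in\Gamma:J_2(\mu,x)=\infty\}$ had positive measure, then taking it as $A$ would give a contradiction.
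\end{proof}

\section{Sufficient condition for rectifiability}\label{sec:sufficient}

We now reverse the last step of Section \ref{sec:necessary}, and then apply Theorem \ref{thm:C} to centers of mass.

\begin{theorem}\label{thm:sufficient}
Let $A\subset\{x:J_2(\mu,x)<\infty\}$ be a Borel set with $\mu(A)>0$. Then $\mu(A\cap\Gamma)>0$ for some rectifiable curve $\Gamma$.
\end{theorem}

\begin{proof}
Choose a uniform set $E_0\subset A$ of positive measure on which $J_2(\mu,\cdot)$ is bounded. Apply Lemma \ref{lem:basic}(c) to $E_0$ with $\sigma=\mu\mres(H\setminus E_0)$ and $t=1/2$. Since $E_0$ is closed, the bound there tends to $0$ with $\delta$. So there are $\delta>0$ and a uniform set $E\subset E_0$ of positive measure such that
\[\mu(E_0\cap B(x,r))\ge\tfrac12\mu(B(x,r))\quad\text{for }x\in E\text{ and }0<r\le\delta.\]
Let $V_k$ be the nets of $E$, and let $v\in V_k$, where $k\ge8$ and $r_k\le\delta$. For $x\in B(v,r_k)$ we have $B(v,128r_k)\subset B(x,r_{k-8})\subset B(v,257r_k)$. By Lemma \ref{lem:basic}(a) at $v$,
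\[\beta(v,128r_k)^2r_k\lesssim\int_{E_0\cap B(v,r_k)}\beta(x,r_{k-8})^2\frac{r_{k-8}}{\mu(B(x,r_{k-8}))}\,d\mu(x).\]
By Lemma \ref{lem:basic}(b), the right sides add up to at most a constant times $\int_{E_0}J_2(\mu,x)\,d\mu(x)$. Only finitely many pairs $(k,v)$ were left out, so $S_{128}(E)<\infty$.

For $k\ge0$ and $v\in V_k$, let $z_{k,v}$ be the center of mass of $\mu$ on $B(v,r_k/4)$, and put $Z_k=\{z_{k,v}:v\in V_k\}$. Since $|z_{k,v}-v|\le r_k/4$, conditions (Z1) and (Z2) hold, and Lemma \ref{lem:basic}(b) provides the bound $P$ in (Z3).

Given $z=z_{k,v}$, let $B=B(v,128r_k)$, and let $\ell_{k,z}$ be a line that attains $\beta_2(\mu,B)$. (Take the line through the center of mass of $\mu\mres B$ along a top eigenvector of its covariance operator, which is compact.) Suppose that $j\in\{k,k+1\}$ and $z_{j,w}\in B(z,100r_k)$. Then $B'=B(w,r_j/4)$ satisfies $B'\subset B\subset B(w,229r_k)$, so $\mu(B)\lesssim\mu(B')$. Since $\dist(\cdot,\ell_{k,z})^2$ is convex, Jensen's inequality gives
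\[\dist(z_{j,w},\ell_{k,z})^2\le\int_{B'}\dist(y,\ell_{k,z})^2\,\frac{d\mu(y)}{\mu(B')}\lesssim\beta(v,128r_k)^2r_k^2.\]
Thus (Z3) holds with $\sum_k\sum_zh_{k,z}^2/r_k\lesssim S_{128}(E)<\infty$. By Theorem \ref{thm:C}, $E$ lies in a rectifiable curve.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:decomposition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Y$ be a countable union of rectifiable curves that carries $\mu_{\mathrm{rect}}$. Then $\mu_{\mathrm{rect}}=\mu\mres Y$ and $\mu_{\mathrm{pu}}=\mu\mres(H\setminus Y)$. The function $J_2(\mu,\cdot)$ is finite a.e.\ on $Y$ by Theorem \ref{thm:necessary}, and infinite a.e.\ off $Y$ by Theorem \ref{thm:sufficient}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $x\in X$ we have
\begin{equation}\label{eq:windows}
B(x,(\lambda-1)r_k)\subset B_k(x),\qquad B(x,r_k)\subset2B_k(x)\subset B(x,3\lambda r_k).
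\end{equation}
Fix an integer $j$ with $2^j\ge3\lambda$ and $2^{-j}\le\lambda-1$. If $x$ satisfies \eqref{eq:doubling}, then Lemma \ref{lem:basic}(a) applies to the uniform set $\{x\}$. It shows that, for $k\ge j$ and up to constants, the $k$th term of $J_2^\flat(\mu,x)$ is at least the $k$th term and at most the $(k-j)$th term of $J_2(\mu,x)$. All terms are finite, so the two series converge or diverge together. This proves (1). Part (2) follows because $J_2^\flat\le\hat J_2$ on $X$.

For (3), it remains to show that $\hat J_2(\mu,\cdot)$ is finite a.e.\ on each rectifiable curve. Suppose not. By Theorem \ref{thm:necessary}, there are a set $F$ as in Definition \ref{def:overlap} and a uniform set $E\subset F\cap X$ of positive measure such that $\hat J_2(\mu,\cdot)=\infty$ on $E$ and $S_M(E)<\infty$ for $M=2^{j+2}\lambda$.

To each $B\in\calC_k$ with $k\ge0$ and $\mu(B\cap E)>0$, assign a point $v\in V_{k+j}$ such that $B\cap E\cap B(v,r_{k+j})$ has positive measure. By \eqref{eq:windows}, this set lies in $B_k(v)$, so at most $P_F$ balls of $\calC_k$ are assigned the same $v$. For any $x$ in this set,
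\[B(x,r_k)\subset2B\subset B(v,4\lambda r_k)\subset B(x,5\lambda r_k),\]
so $\beta_2(\mu,2B)\lesssim\beta(v,Mr_{k+j})$. We reach the contradiction
\[\int_E\hat J_2(\mu,x)\,d\mu(x)\le\sum_{k}\sum_{\substack{B\in\calC_k\\ \mu(B\cap E)>0}}\beta_2(\mu,2B)^2\diam B\lesssim P_FS_M(E)<\infty,\]
where $k$ runs over the generations that occur in $\hat J_2$.
\end{proof}

\section{An example of a rectifiable measure with infinite overlap}\label{sec:example}

Here we show that the hypothesis in Theorem \ref{thm:B}(3) cannot be dropped, for any $\lambda>1$. Let $H$ be infinite dimensional, let $\{e_{k,i}:k\ge0,\ i\ge1\}$ be orthonormal, and fix $1<t<\lambda$. Put $p_{k,i}=tr_ke_{k,i}$ and
\[\mu=\delta_0+\sum_{k,i}2^{-k-i}\delta_{p_{k,i}}.\]
This finite measure is carried by a countable set, so it is rectifiable. It is pointwise doubling, because $\mu(B(x,2r))/\mu(B(x,r))\to1$ at every atom $x$. Take $X=\spt\mu$, as suggested in \cite{N20}; this is the set of atoms. The nets $X_k$ may be chosen in any way.

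Fix a generation $k$ that occurs in $\hat J_2$. Every other point of $X$ is at distance at least $tr_k>r_k$ from $p_{k,i}$. Hence $p_{k,i}\in X_k$, and $B_i=B(p_{k,i},\lambda r_k)$ belongs to $\calC_k$ for every $i$. Each $B_i$ contains $0$, and each $2B_i$ contains the three noncollinear atoms $0$, $p_{k,1}$, $p_{k,2}$. Since $\mu$ is finite, it follows that
\[\inf_i\ \beta_2(\mu,2B_i)^2\,\frac{\diam B_i}{\mu(B_i)}>0.\]
Thus $\hat J_2(\mu,0)=\infty$, although $\mu(\{0\})=1$. Every generation contributes an infinite amount, so discarding the large scales does not help.

\section{Drawing curves through nets: inclusion--exclusion}\label{sec:curves}

This section contains the proof of Theorem \ref{thm:C}. Set
\[\calB_k=\{B(z,24r_k):z\in Z_k\},\qquad\epsilon_k=\sum_{z\in Z_k}h_{k,z}^2/r_k.\]
By (Z2), each point of $Z_{k+1}$ is within $3r_k$ of $Z_k$. So each ball of $\calB_{k+1}$ lies in a ball of $\calB_k$.

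\subsection{The length of a family of balls}
Write $z_B$ and $\rho_B$ for the center and radius of a ball $B$. For finite families of balls $\calS\ne\emptyset$ and $\calF$, define
\[\omega(\calS)=\min_{B,B'\in\calS}\big(\rho_B+\rho_{B'}-|z_B-z_{B'}|\big)_+,\qquad
\Phi(\calF)=\sum_{\emptyset\ne\calS\subset\calF}(-1)^{\#\calS-1}\omega(\calS).\]
The choice $B=B'$ is allowed in the minimum. For intervals in a line, $\omega$ is the length of the intersection, and so $\Phi$ is the length of the union. In general, adding a ball $B\notin\calF$ changes $\Phi$ by
\begin{equation}\label{eq:increment}
\Phi(\calF\cup\{B\})-\Phi(\calF)=\sum_{\calS\subset\calF}(-1)^{\#\calS}\omega(\calS\cup\{B\}).
\end{equation}

\begin{lemma}\label{lem:nested}
We have $\Phi(\calB_k\cup\calB_{k+1})=\Phi(\calB_k)$.
\end{lemma}

\begin{proof}
It suffices to show that \eqref{eq:increment} vanishes when $B$ lies in some $B'\in\calF$. In that case $|z_B-z_{B'}|\le\rho_{B'}-\rho_B$. By the triangle inequality, replacing $B'$ with $B$ does not increase any entry of the minimum that defines $\omega$. Hence $\omega(\calS\cup\{B,B'\})=\omega(\calS\cup\{B\})$, and the terms of \eqref{eq:increment} cancel in pairs.
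\end{proof}

For $B=B(z,24r_k)\in\calB_k$, let $\pi$ be the orthogonal projection onto $\ell_{k,z}$. It maps each ball onto an interval of the same radius. Define the \emph{uncovered length}
\[u(B,\calF)=\calH^1\Big(\pi(B)\setminus\bigcup\{\pi(B'):B'\in\calF,\ B'\cap B\ne\emptyset\}\Big).\]

\begin{lemma}\label{lem:add}
There is $C=C(P)$ such that, for $B=B(z,24r_k)\in\calB_k$ and $\calF\subset(\calB_k\cup\calB_{k+1})\setminus\{B\}$,
\[\Phi(\calF\cup\{B\})-\Phi(\calF)\ge u(B,\calF)-Ch_{k,z}^2/r_k.\]
\end{lemma}

\begin{proof}
Balls that miss $B$ affect neither \eqref{eq:increment} nor $u(B,\calF)$, so we remove them from $\calF$. By (Z3), at most $2P$ balls remain, and their centers, like $z$, are within $h=h_{k,z}$ of $\ell_{k,z}$. If every ball is replaced by its projection, then the right side of \eqref{eq:increment} becomes exactly $u(B,\calF)$, by inclusion--exclusion. It is therefore enough to show that projection changes each of the at most $4^P$ terms by at most $16h^2/r_k$.

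Consider two distinct balls with centers $x$ and $y$. If $|x-y|\ge r_k/4$, then the Pythagorean theorem gives
\[0\le|x-y|-|\pi x-\pi y|\le\frac{(2h)^2}{|x-y|}\le\frac{16h^2}{r_k}.\]
If $|x-y|<r_k/4$, then by (Z1) the radii are $24r_k$ and $12r_k$. Both before and after projection, the entry of this pair in the minimum exceeds $35r_k$, while the smaller ball paired with itself gives $24r_k$. So such a pair never attains the minimum.
\end{proof}

\subsection{Length estimates}
Let $\calG$ be either $\calB_{k+1}$ or the empty family. Add the balls of $\calB_k$ to $\calG$ one at a time, in uniformly random order. With probability at least $1/P$, a given $B\in\calB_k$ comes first among the balls of $\calB_k$ that meet it. In that case its uncovered length at the moment it is added is $u(B,\calG)$, and in any case this length is nonnegative. Summing Lemma \ref{lem:add} and taking expectations, we get
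\[\Phi(\calG\cup\calB_k)-\Phi(\calG)\ge\frac1P\sum_{B\in\calB_k}u(B,\calG)-C\epsilon_k.\]
By Lemma \ref{lem:nested}, the two choices of $\calG$ give
\[\Phi(\calB_k)-\Phi(\calB_{k+1})\ge\frac1P\sum_{B\in\calB_k}u(B,\calB_{k+1})-C\epsilon_k,\qquad
\Phi(\calB_n)\ge\frac{48r_n\#Z_n}{P}-C\epsilon_n.\]
These inequalities telescope. For every $n$,
\begin{equation}\label{eq:length}
48r_n\#Z_n+\sum_{k<n}\sum_{B\in\calB_k}u(B,\calB_{k+1})\le P\Big(\Phi(\calB_0)+C\sum_{k=0}^\infty\epsilon_k\Big)<\infty.
\end{equation}
The balls $B(z,2r_n)$ with $z\in Z_n$ cover $E$, so the first term shows that $\calH^1(E)<\infty$.

\subsection{Description of the curve}
Call $z\in Z_k$ \emph{exposed} if
\[h_{k,z}>r_k\qquad\text{or}\qquad u(B(z,24r_k),\calB_{k+1})\ge r_k.\]
In the first case $r_k<h_{k,z}^2/r_k$. Together with \eqref{eq:length}, this gives
\begin{equation}\label{eq:exposed}
\sum_{k=0}^\infty r_k\,\#\{z\in Z_k:z\text{ is exposed}\}<\infty.
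\end{equation}
For $z\in Z_k$, let $z^*$ be a nearest point of $E$, so that $|z-z^*|\le2r_k$. Let $\Gamma$ be the union of $E$ and all segments $[z^*,w^*]$, where $k\ge0$, the point $z\in Z_k$ is exposed, and $w\in Z_k\cap B(z,100r_k)$.

An exposed point of $Z_k$ contributes at most $P$ segments, each of length at most $104r_k$. So $\calH^1(\Gamma)<\infty$ by \eqref{eq:exposed}. The set $\Gamma$ is compact, because every neighborhood of the compact set $E$ contains all but finitely many of the segments.

\subsection{Connectedness}
Suppose that $\Gamma$ is the union of disjoint nonempty compact sets $\Gamma_1$ and $\Gamma_2$. Each segment lies in one of them and meets $E$, so both sets $E_i=E\cap\Gamma_i$ are nonempty. Choose $x\in E_1$ and $y\in E_2$ at minimal distance $d\in(0,1]$, and choose $k\ge0$ with $48r_k\le d<96r_k$. Take $z,w\in Z_k$ within $2r_k$ of $x,y$, respectively. Then $|z-w|\le100r_k$. Moreover $z^*\in E_1$ and $w^*\in E_2$, since these points are within $4r_k<d$ of $x$ and $y$. The segment $[z^*,w^*]$ therefore cannot lie in $\Gamma$, so $z$ is not exposed. In particular, $h_{k,z}\le r_k$.

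Let $p\in[x,y]$ be the point with $|p-x|=18r_k$. By minimality of $d$,
\[\dist(p,E_1)\ge d-|p-y|=18r_k,\qquad\dist(p,E_2)\ge d-|p-x|\ge18r_k.\]
Hence $\dist(p,Z_{k+1})\ge17r_k$ by (Z2). By (Z3), the points $x$ and $y$ are within $3r_k$ of $\ell_{k,z}$, and so is $p$.

Let $B=B(z,24r_k)$, and let $\pi$ be the projection onto $\ell_{k,z}$. If $B'=B(z',12r_k)\in\calB_{k+1}$ meets $B$, then $z'$ is within $r_k$ of $\ell_{k,z}$, so
\[|\pi z'-\pi p|\ge17r_k-r_k-3r_k=13r_k.\]
On the other hand, $|\pi z-\pi p|\le20r_k$. Thus the open interval of radius $r_k$ about $\pi p$ lies in $\pi(B)$ and misses every such $\pi(B')$. This gives $u(B,\calB_{k+1})\ge2r_k$, so $z$ is exposed, which is a contradiction. Therefore $\Gamma$ is connected, and Theorem \ref{thm:C} is proved.\qed

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(a) Iterating \eqref{eq:doubling} gives $\mu(B')\le D^{\lceil\log_2M\rceil}\mu(B)$, and clearly $\diam B'\le M\diam B$. The bound on beta numbers follows because
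\[\beta_2(\mu,B)^2(\diam B)^2\mu(B)=\inf_\ell\int_B\dist(y,\ell)^2\,d\mu(y)\]
increases with $B$.

(b) The balls $B(v,r_k/3)$ with $v\in V_k\cap B(y,Mr_k)$ are disjoint and lie in $B'=B(y,2Mr_k)$. For each such $v$ we have $B'\subset B(v,3Mr_k)$, so $0<\mu(B')\lesssim\mu(B(v,r_k/3))$ by (a). This bounds their number.

(c) The $5r$-covering lemma \cite[Theorem 1.2]{H01} says that a family of balls of bounded radii has a disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family. The subfamily is countable since $H$ is separable. Apply this to the balls $B(x,r)$ described in (c). The set in question has measure at most
\[\sum_i\mu(5B_i)\le D^3\sum_i\mu(B_i)\le\frac{D^3}{t}\sum_i\sigma(B_i)\le\frac{D^3}{t}\,\sigma(\{y:\dist(y,E)\le\delta\}).\qedhere\]
\end{proof}

\end{document}
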